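# Oblivious periodic traversal of anonymous graphs with period 11n/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent without memory has to visit periodically all $n$ nodes of a connected anonymous graph. Its only guide is the port numbering, which may be chosen in advance. Czyzowicz et al. showed that a period of $4\frac13 n$ can always be achieved and that $2.8n-O(1)$ is sometimes necessary. Kosowski and Navarra lowered the upper bound to $4n-2$. We prove that every connected graph has a port numbering with period at most $(11n-10)/3$, and that such a numbering can be computed in polynomial time. Both of the earlier upper bounds connect all nodes by edges traversed in both directions, and tours of this kind can require $4n-8$ moves. Our construction removes that requirement. A gap to the lower bound remains.

## 1 Introduction

An agent that monitors a network should return to every node regularly and carry as little information as possible. We study the extreme case, an *oblivious* agent, which remembers nothing from one move to the next.

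The network is a simple connected undirected graph with unlabeled nodes. At a node of degree $d$ the incident edges carry the *port numbers* $1,\dots,d$. The agent chooses its exit port as a function of $d$ and of its entry port. Up to a renaming of ports, the only such function that explores all stars is the *right-hand rule*: after entering by port $i$, leave by port $(i \bmod d)+1$ [3].

With arbitrary port numbers the agent may never reach most of the graph. We therefore choose the port numbers ourselves, so that the agent repeats a short closed walk through all nodes. The length of this walk is the *period*.

Dobrev et al. [4] obtained a period of $10n$ for every $n$-node graph. Czyzowicz et al. [3] reduced it to $4\frac13n-4$ and gave graphs that require $2.8n-O(1)$. To our knowledge, the best published upper bound is $4n-2$, due to Kosowski and Navarra [9], who also showed it to be tight for a class of labelings with a connectivity property.

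### 1.1 Our results

We show that a period of at most
$$\frac{11n-10}{3}<3\tfrac23\,n$$
can be achieved in every connected graph with $n\ge2$ nodes, by a port numbering computable in polynomial time (Theorems 1 and 2).

The constructions of [3, 9] use a spanning tree whose edges are traversed in both directions. This cannot give a coefficient below 4. In $K_{2,n-2}$, if one edge at a node of degree 2 is traversed in both directions, then so is the other, and the period becomes $4n-8$.

We allow some tree edges to be traversed only once. They are grouped into *switches*, designed so that the agent can still get past them, and linear algebra over $\mathrm{GF}(2)$ selects the switches to use. The resulting parity defects are repaired outside the tree. A greedy procedure builds a tree for which these operations save at least $(n-2)/3$ moves.

### 1.2 Related work

When an adversary assigns the ports, no finite automaton explores all graphs [1], and neither does a finite team of automata [10]. Constant-size node labels make exploration by a finite automaton possible [2].

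When the ports may be chosen, an agent with constant memory was shown to achieve period $4n-2$ in [7], $3.75n$ in [6], and $3.5n$ in [3]. We consider only oblivious agents.

A port numbering is a rotation system, and the walks produced by the right-hand rule are the faces of the corresponding orientable embedding. Our problem thus asks for an embedding with a short face through all nodes. Faces through all *edges* are studied in [5].

We build on several earlier ideas. The exchanges of ports in Lemma 2 are variants of the rules *Merge3* and *EatSmall* described in [3]. Lemma 1 is a version, with prescribed parities, of the kind of decomposition behind the bound of [9]. Our closed nodes and our order of growth are adapted from the three-layer partition of [3], and the potential argument is in the style of Kleitman and West [8]. All statements needed for the upper bound are proved here.

## 2 Preliminaries

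### 2.1 Notation and basic definitions

Throughout, $G=(V,E)$ is simple and connected, and $n=|V|\ge2$. Each edge gives two opposite *arcs*.

For $F\subseteq E$, let $d_F(v)$ be the number of edges of $F$ at $v$. We say that $F$ *covers* $v$ if $d_F(v)>0$. Let $\partial F$ be the set of nodes with $d_F(v)$ odd, and call $F$ *even* if $\partial F=\emptyset$. The map $\partial$ is linear with respect to symmetric difference $\triangle$.

Under a port numbering, the right-hand rule partitions the arcs into closed walks, called *RH-cycles*. An RH-cycle visiting all nodes is a *witness cycle*. Given a witness cycle, shift the port numbers cyclically at each node so that port 1 is an exit used by this cycle. An agent that starts at any node through port 1 then follows it. It therefore suffices to construct a short witness cycle.

### 2.2 Edge sets with prescribed parities

**Lemma 1.** *Let $H$ be a simple graph on $V$ with $\kappa$ connected components, and let $T\subseteq V$ contain an even number of nodes of each component. There is a set $S$ of edges of $H$ with $\partial S=T$ and*
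$$|S|+2|D|\le 2(n-\kappa),$$
*where $D$ is the set of edges of $H$ incident with a node not covered by $S$.*

The proof is in Section 5.1.

### 2.3 Patterns and witness cycles

A *pattern* is a pair $(S,D)$ of disjoint edge sets such that $S$ is even and every node not covered by $S$ has all its edges in $D$. The edges of $S$ are *single* and those of $D$ are *two-way*. The *length* of the pattern is $|S|+2|D|$.

**Lemma 2.** *Let $(S,D)$ be a pattern, let $\mathcal T$ be a family of edge-disjoint triangles contained in $S$, and let $r\in V$. There is a port numbering with an RH-cycle $C$ through $r$, of length at most $|S|+2|D|$, such that for every node $v$ on $C$:*

1. *every node joined to $v$ by a two-way edge lies on $C$;*
2. *if $d_S(v)\ge4$, every node joined to $v$ by a single edge lies on $C$;*
3. *if $v$ belongs to a triangle of $\mathcal T$, all nodes of that triangle lie on $C$.*

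The proof is in Section 5.2.

## 3 Oblivious periodic traversal

We first define a labeled spanning structure, called a skeleton, and assign it a credit. We then show that every unit of credit saves one move and that every graph has a skeleton of large credit.

### 3.1 Skeletons

Fix a root $r$. We grow a set $A$ of reached nodes, starting from $A=\{r\}$. For $u\in A$, let $\mathrm{out}(u)$ be the set of neighbors of $u$ outside the current set $A$, and let $j(u)=|\mathrm{out}(u)|$.

A *step* chooses a *center* $u\in A$, moves some nodes of $\mathrm{out}(u)$ into $A$, and labels the edges joining $u$ to them. Each such edge is declared *fixed*, or is put into a *triangle*, or is put into one or more edge sets called *switches*. The third edge of a triangle also counts as labeled.

Some steps declare their center *closed*. A node $u\in A\setminus\{r\}$ is *fresh* if it is not closed, has exactly one neighbor in $A$, and is joined to that neighbor by a fixed edge. The following steps are allowed.

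- **Link.** Add one node $w\in\mathrm{out}(u)$ and fix $uw$.
- **Star**, if $j(u)\ge3$. Put $k=\lfloor (j(u)-1)/2\rfloor$. Add any $2k+1$ nodes $w_0,\dots,w_{2k}$ of $\mathrm{out}(u)$ and create the switches $\{uw_0,uw_{2i-1},uw_{2i}\}$ for $1\le i\le k$.
- **Kite**, if $\mathrm{out}(u)=\{w_1,w_2,w_3,w_4\}$ and $w_1w_2\in E$. Add these four nodes, and create the triangle $uw_1w_2$ and the switch $\{uw_3,uw_4\}$.
- **Close**, if $u$ is fresh and $j(u)\le4$. Add all of $\mathrm{out}(u)$, declare $u$ closed, and apply one of the following options.
  - (a) If $j(u)\le3$, fix all edges from $u$ to the new nodes.
  - (b) If $\mathrm{out}(u)=\{w_1,w_2,w_3\}$ and $w_1w_2\in E$, create the triangle $uw_1w_2$ and fix $uw_3$.
  - (c) If $j(u)=4$, make the four edges from $u$ to the new nodes one switch.

Every edge labeled in a step has an endpoint added in that step, so different steps label different edges.

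A sequence of steps that creates $p$ switches, $s$ closed nodes and $t$ triangles has *credit*
$$\sigma=2p+2s+t .$$
A sequence ending with $A=V$ is a *skeleton*.

**Lemma 3.** *If $G$ has a skeleton of credit $\sigma$, then it has a witness cycle of length at most $4n-4-\sigma$.*

*Proof.* Let $H$ be the graph on $V$ formed by the unlabeled edges, and let $\kappa$ be its number of components.

*Choosing the switches.* For a set $\Omega$ of switches, let $W(\Omega)$ be their symmetric difference. Every switch has at least two edges that belong to no other switch, so $|W(\Omega)|\ge2|\Omega|$.

We require every component of $H$ to contain an even number of nodes of $\partial W(\Omega)$. This is a system of $\kappa$ homogeneous linear equations over $\mathrm{GF}(2)$ in $p$ unknowns.

A closed node is isolated in $H$ and has degree 0 or 4 in every switch, so its equation is trivial. The sum of all the equations is also trivial, because $|\partial W(\Omega)|$ is always even. Hence the equation for the component of $r$, which is not a closed node, follows from the others. The system therefore has rank at most $\kappa-s-1$.

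Setting all free variables to 1 gives a solution $\Omega$ with $|\Omega|\ge p-\kappa+s+1$. Write $W=W(\Omega)$.

*The pattern.* Apply Lemma 1 to $H$ and $T=\partial W$, obtaining $S_H$ and $D_H$. Define:

- $S$ as the union of $S_H$, $W$ and the triangles;
- $D$ as the union of $D_H$, the fixed edges, and the switch edges outside $W$.

The set $S$ is even. A node not covered by $S$ is not covered by $S_H$, so its unlabeled edges lie in $D_H$. Its labeled edges lie in $D$ as well. Thus $(S,D)$ is a pattern.

There are $n-1$ labeled edges joining centers to new nodes. Making all of them two-way would cost $2(n-1)$. Each edge of $W$ saves one move. Each triangle also saves one, since it replaces two two-way edges by three single edges. Consequently
$$
\begin{aligned}
|S|+2|D|&\le 2(n-1)-t-|W|+2(n-\kappa)\\
&\le 2(n-1)-t-2(p-\kappa+s+1)+2(n-\kappa)\\
&=4n-4-\sigma .
\end{aligned}
$$

*Reaching all nodes.* Apply Lemma 2 with the triangles of the skeleton and the root $r$. We show by induction on the steps that $C$ visits all of $A$.

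Suppose that the center $u$ of a step lies on $C$. New nodes joined to $u$ by two-way edges lie on $C$ by property 1, and new nodes of a triangle lie on $C$ by property 3.

Any other new node is joined to $u$ by an edge of $W$, so some switch created in this step belongs to $\Omega$. In a Star step with $i\ge1$ switches in $\Omega$, there are $2i+(i\bmod2)\ge3$ single edges from $u$ to new nodes. In a Kite or Close(c) step there are four. Since $d_S(u)$ is even, $d_S(u)\ge4$ in every case, and property 2 applies. ∎

### 3.2 Construction of witness cycles in arbitrary graphs

**Lemma 4.** *Every connected $n$-node graph has a skeleton of credit at least $(n-2)/3$.*

The proof is in Section 5.3. The complete construction is as follows.

**Algorithm** ShortWitnessCycle

1. Build a skeleton as in Lemma 4.
2. Solve the linear system of Lemma 3 to obtain $W$.
3. Apply Lemma 1 to the unlabeled edges with $T=\partial W$, and form the pattern $(S,D)$ of Lemma 3.
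4. Return the port numbering and the RH-cycle given by Lemma 2.

**Theorem 1.** *For every connected graph with $n\ge2$ nodes, ShortWitnessCycle returns a witness cycle of length at most $(11n-10)/3$.*

*Proof.* By Lemmas 3 and 4, the length is at most $4n-4-(n-2)/3$. ∎

**Theorem 2.** *ShortWitnessCycle can be implemented in polynomial time.*

The proof is in Section 5.4.

## 4 Further discussion

The optimal coefficient of $n$ for oblivious agents now lies between $14/5$ and $11/3$. We expect the lower bound of [3] to be the truth, so that every connected graph has a witness cycle of length $2.8n+O(1)$. We have neither proved nor disproved this.

One source of loss in our construction is that the nodes linked at the end of the greedy procedure earn no credit. Another is that Lemma 1 is applied only through its worst-case bound. It would also be useful to obtain period $11n/3$ in linear time, as was done for $4\frac13n$ in [3].

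## 5 Appendix

### 5.1 Proof of Lemma 1

A set $S$ with $\partial S=T$ exists: pair the nodes of $T$ within components and take the symmetric difference of paths joining the pairs.

Call a component of $(V,S)$ a *ring* if it is a cycle. Choose $S$ to minimize, in this order:

1. the number of uncovered nodes;
2. $|S|$;
3. the number of rings.

*Base nodes.* A *twin* of a ring node $w$ is an uncovered node adjacent in $H$ to both ring neighbors of $w$. We claim that every ring has a node without a twin.

Otherwise, take consecutive ring nodes $a,w,w',b$, where $a=b$ if the ring is a triangle. Let $u$ be a twin of $w$ and $u'$ a twin of $w'$.

- If $u=u'$, replace $ww'$ in $S$ by $wu$ and $uw'$.
- If $u\ne u'$, replace $aw$ and $w'b$ by $au$, $uw'$, $wu'$ and $u'b$.

Either change preserves $\partial S$, uncovers no node, and covers $u$. This contradicts the choice of $S$. On each ring, choose a node without a twin as its *base node*.

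*Marking.* Traverse each ring as a closed trail starting at its base node. Split the rest of $S$ into maximal trails whose inner nodes have $S$-degree 2. On every trail, mark the second, fourth, sixth, … edges.

At most $|S|/2$ edges are marked, and every ring contains a marked edge. Every node of $S$-degree 2 that is not a base node is incident with a marked edge.

*The unmarked edges of $S\cup D$ form a forest.* Suppose that they contain a cycle $Z$, and put $S'=S\triangle Z$. Then $\partial S'=T$, and every previously uncovered node of $Z$ becomes covered. A node becomes uncovered only if its $S$-edges are exactly its two edges on $Z$. Such a node must be a base node.

If $Z\subseteq D$, the number of uncovered nodes decreases, a contradiction.

If $Z\subseteq S$, then $Z$ contains no base node, since otherwise it would be a whole ring and contain a marked edge. Hence no node becomes uncovered and $|S'|<|S|$, again a contradiction.

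In the remaining case, $Z$ consists of $k\ge1$ paths in $S$ alternating with $k$ paths in $D$. The ends of these paths are covered by $S$. Each $D$-path therefore has an uncovered inner node, so at least $k$ nodes become covered. Each $S$-path lies in one component of $(V,S)$ and so contains at most one base node. Thus at most $k$ nodes become uncovered.

By the first minimality condition, both counts equal $k$. Each $S$-path then has a base node as an inner node, and so has at least two edges. Each $D$-path has exactly one uncovered node. All its edges meet that node, so it has exactly two edges.

It follows that $|S'|\le|S|$. By the second minimality condition, each $S$-path also has exactly two edges, with a base node in the middle. These $k$ base nodes belong to different rings.

If $k=1$, the uncovered node of $Z$ is a twin of the base node, which is impossible. If $k\ge2$, the $k$ rings with their base nodes removed are joined by the $D$-paths into a single ring of $S'$. This contradicts the third minimality condition and proves the claim.

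A forest in $H$ has at most $n-\kappa$ edges. Hence $|S|/2+|D|\le n-\kappa$. ∎

### 5.2 Proof of Lemma 2

Orient $S$ so that every node has equal in-degree and out-degree and every triangle of $\mathcal T$ is a directed cycle. This is possible because $S$ remains even when the triangles are removed. We use the arcs of this orientation and both arcs of every edge of $D$, which gives $|S|+2|D|$ arcs in total.

An *arrangement* consists of the following choice at each node $v$.

- If $d_S(v)=2k>0$, partition the edges of $S\cup D$ at $v$ into $k$ ordered *chains*. Each chain starts with an incoming single edge, continues with zero or more two-way edges, and ends with an outgoing single edge.
- If $d_S(v)=0$, order the edges at $v$ cyclically. All of them are two-way.

A *passage* at $v$ is a pair $(e,f)$ of consecutive edges in a chain or in the cyclic order. It sends the arc entering by $e$ to its *exit*, the arc leaving by $f$. A node of degree 1 has the one passage $(e,e)$.

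The passages partition our arcs into closed walks. At a covered node, number the ports by listing the chains one after another, followed by the edges outside $S\cup D$. At an uncovered node, follow the cyclic order. The closed walks are then RH-cycles.

Over all such orientations and arrangements, choose a longest closed walk $C$ through $r$. We use the following observation. Suppose that we permute the exits of several passages at a node, exactly one of which belongs to $C$, and that this passage receives a different exit. Then all arcs of $C$ remain on one closed walk, which also contains the new exit. If the result is an arrangement, this contradicts the choice of $C$.

Let $v$ lie on $C$.

*If $d_S(v)\ge4$, all passages at $v$ belong to $C$.* Otherwise, since there are at least two chains, we can choose a passage on $C$ and a passage off $C$ in different chains. Cut the two chains at these passages and exchange their tails. This gives an arrangement in which the two exits are swapped, and the observation applies.

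*If $d_S(v)\le2$, at most one passage at $v$ is off $C$.* Otherwise, take two passages off $C$ and one on $C$. In the unique chain, or in the cyclic order, they delimit two consecutive nonempty blocks of two-way edges. Exchanging these blocks gives an arrangement in which the three exits are permuted cyclically, and the observation applies.

The first statement gives property 2. A two-way edge at $v$ occurs in two different passages unless $v$ has only one passage. Hence $C$ uses that edge in at least one direction, which gives property 1.

For property 3, let $v$ belong to a triangle of $\mathcal T$. If $d_S(v)\ge4$, then $C$ uses both triangle edges at $v$. If $d_S(v)=2$, these edges occur in different passages unless there is only one passage, so $C$ uses at least one of them. If $C$ uses two edges of the triangle, it visits all three nodes.

Suppose instead that $C$ uses only the arc $x\to y$ of the triangle, and let $z$ be the third node. Reverse the triangle. At each of $x,y,z$, let the two triangle edges trade places in the chains. This gives an allowed orientation and arrangement.

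The arcs of $C$ other than $x\to y$ still follow one another. They are now preceded by $z\to y$ and followed by $x\to z$. They therefore lie on a longer closed walk through $r$, a contradiction. ∎

### 5.3 Proof of Lemma 4

Let $\sigma$ be the credit of the steps made so far, and define
$$\Phi=2|A|+\sum_{u\in A}\min\{j(u),2\}-6\sigma .$$
Initially $\Phi\le4$. Each new node contributes at most 4. The summand of a node already in $A$ never increases. Moreover:

> **(∗)** When a node $u\in A$ with $j(u)\le2$ loses an outside neighbor, its summand falls by 1.

The table bounds the change in $\Phi$ for every step other than Link. It ignores decreases at old nodes other than the center, which may be subtracted in addition.

| Step | New nodes | Fall of the center's summand | Credit | Change in $\Phi$ at most |
|---|---|---|---|---|
| Star, $j=3$ | 3 | 2 | 2 | $-2$ |
| Star, $j=4$ | 3 | 1 | 2 | $-1$ |
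| Star, $j\ge5$ | $2k+1$ | at least 1 | $2k$ | $3-4k\le-5$ |
| Kite | 4 | 2 | 3 | $-4$ |
| Close(a), $j\le2$ | $j$ | $j$ | 2 | $3j-12\le-6$ |
| Close(a), $j=3$ | 3 | 2 | 2 | $-2$ |
| Close(b) | 3 | 2 | 3 | $-8$ |
| Close(c) | 4 | 2 | 4 | $-10$ |

Call a fresh node $u$ *plain* if $\mathrm{out}(u)$ consists of three pairwise nonadjacent nodes. By the table, every fresh node admits a step that changes $\Phi$ by at most $-2$. If the node is not plain, it admits a step that changes $\Phi$ by at most $-5$.

Call $A$ *calm* if $j(u)\le2$ for all $u\in A$. In each of the following three cases we enlarge $A$ without increasing $\Phi$.

**Case 1: $A$ is not calm.** A Star step changes $\Phi$ by at most $-1$.

**Case 2: $A$ is calm, and some $v\notin A$ has exactly one neighbor in $A$.** We give a sequence of steps with total change at most $-2$.

Let $A_0$ be the current set. Link $v$. By (∗), this changes $\Phi$ by at most 3. The node $v$ is now fresh. If it is not plain, one further step brings the total to at most $-2$.

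Suppose that $v$ is plain. Apply Close(a) to it, adding $c_1,c_2,c_3$. Let $f$ be the number of these nodes with no neighbor in $A_0$. These $f$ nodes are fresh. Each of the others causes an additional decrease by (∗). The total change so far is therefore at most
$$3-2-(3-f)=f-2 .$$

If $f=0$, we are done. If $f\in\{1,2\}$, one step at a fresh $c_i$ suffices. If $f=3$ and some $c_i$ is not plain, one step at that node suffices.

It remains to treat the case in which $c_1,c_2,c_3$ are all fresh and plain. Apply Close(a) to $c_1$, adding the pairwise nonadjacent nodes $g_1,g_2,g_3$. Before counting decreases at other old nodes, the total change is at most $-1$. We need one more unit.

If some $g_i$ is fresh, a step at that node supplies it. Otherwise every $g_i$ has a neighbor in $A$ other than $c_1$. This neighbor is not $v$, so it belongs to $A_0\cup\{c_2,c_3\}$.

- If one such neighbor lies in $A_0$, then (∗) supplies the missing unit.
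- If none does, two of the $g_i$ are adjacent to the same node of $\{c_2,c_3\}$. Its value of $j$ has fallen from 3 to at most 1, so its summand has fallen by at least 1.

**Case 3: neither earlier case applies, and some node outside $A$ has no neighbor in $A$.** Since $G$ is connected, there is a node $v$ at distance 2 from $A$. Let $z$ be a neighbor of $v$ at distance 1 from $A$. As Case 2 does not apply, $z$ has at least two neighbors in $A$.

Link $z$. By (∗), this changes $\Phi$ by at most 2. Now $z$ is the only neighbor of $v$ in $A$.

- If $j(z)\le2$, the set $A$ is still calm. Apply Case 2 to $v$.
- If $j(z)=3$ or $j(z)\ge5$, apply Star at $z$.
- If $j(z)=4$ and $v$ is adjacent to another node of $\mathrm{out}(z)$, apply Kite at $z$.
- Otherwise, apply Star at $z$ to the three nodes of $\mathrm{out}(z)\setminus\{v\}$. The total change so far is at most 1, and $v$ still has exactly one neighbor in $A$. Hence Case 1 or Case 2 now applies and decreases $\Phi$ by at least 1.

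In every alternative the total change is at most 0.

**Completion.** Repeat these operations until none of the three cases applies. At that point $\Phi\le4$, the set $A$ is calm, and every node outside $A$ has at least two neighbors in $A$. Counting the edges that leave $A$ gives
$$2(n-|A|)\le\sum_{u\in A}j(u)=\sum_{u\in A}\min\{j(u),2\}.$$
Hence $2n\le\Phi+6\sigma\le4+6\sigma$, so $\sigma\ge(n-2)/3$. Link the remaining nodes to complete the skeleton. This leaves $\sigma$ unchanged. ∎

### 5.4 Proof of Theorem 2

The procedure of Section 5.3 has at most $n$ rounds, each consisting of a bounded number of steps found by inspecting neighborhoods. The linear system is solved by Gaussian elimination.

For Lemma 1, start with any $S$ satisfying $\partial S=T$. Test whether every ring has a node without a twin, and then whether the unmarked edges form a forest. If both tests succeed, the required inequality holds. If one fails, Section 5.1 gives an explicit set $S'$ that is lexicographically better in the three minimized quantities. These quantities take only polynomially many values.

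For Lemma 2, start with any allowed orientation and arrangement. Whenever one of the three properties fails, Section 5.2 gives an explicit modification that lengthens the closed walk through $r$. This can happen at most $2|E|$ times. ∎
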